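\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\one}{\mathbf 1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\quad$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of rationality for the vertex operator\\[3pt]
algebras associated to $\widehat{sl}_2$ at admissible levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix coprime integers $p\ge 2$ and $q\ge 1$, and put $t=p/q$ and $\ell=t-2$.
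Write $L(\ell,j)$ for the irreducible $\widehat{sl}_2$-module of level $\ell$
and highest weight $j$. The admissible weights of Kac and Wakimoto [KW] are the
$(p-1)q$ distinct numbers
\begin{equation}\label{adm}
j=r-st,\qquad r,s\in\Z,\quad 0\le r\le p-2,\quad 0\le s\le q-1.
\end{equation}
The vacuum module $L(\ell,0)$ is a vertex operator algebra with the
Segal--Sugawara vector $\omega$. Dong, Li and Mason [DLM] replaced $\omega$ by
$\omega_z=\omega+\frac12zh(-2)\one$, where $z$ is rational and $0<z<1$. Their
main theorem says that the $\Q$-graded vertex operator algebra
$(L(\ell,0),\omega_z)$ is rational and that its irreducible modules are the
$L(\ell,j)$ with $j$ admissible. They obtain it from a stronger statement: a
weak $L(\ell,0)$-module on which the positive part $N_+$ of $\widehat{sl}_2$
is locally nilpotent is a direct sum of these modules.

The proof in [DLM] rests on an explicit singular vector, as does the
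independent treatment of category $\mathcal O$ by Adamovi\'c and Milas [AM]
(see also [FM]). One needs to know that this vector generates the maximal ideal
$J$ of the universal affine vertex operator algebra. One writes it by the
formula of Malikov, Feigin and Fuchs [MFF] and computes its image in $U(sl_2)$
by the projection formula of Fuchs [F]. Complete reducibility then uses the
Kac--Kazhdan theorem [KK], directly or through [KW]. Ridout and Wood [RW] later
replaced the two formulas by the Wakimoto realization, screening operators and
Jack symmetric functions. Arakawa [Ar] classified the modules for every simple
Lie algebra, but his proof that they must be admissible is a reduction to the
case of $sl_2$.

The purpose of this paper is to prove the theorem of [DLM], in its stronger
form, without computing any singular vector. We need no generators of $J$, no
determinant or character formula, and no free fields. Beyond textbook facts
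about $sl_2$, Ore localization and affine vertex operator algebras, the only
result we quote is that spectral flow takes weak modules to weak modules [Li].

The argument is a count of roots. Two elementary symmetries, $j\mapsto\ell-j$
and $j\mapsto-j-2$, together shift highest weights by $-t$, and the shift can
be applied $q-1$ times to an integer. It shows first that the lowest degree $d$
of $J$ is at most $(p-1)q$. The Sugawara formula then gives $td=m(m+1)$ for an
integer $m\le p-1$, and shows that $L(\ell,0),\dots,L(\ell,m-1)$ are
$L(\ell,0)$-modules. Shifting these we get $mq$ modules. Their highest weights
are roots of a nonzero polynomial of degree at most $d$, so that
$$mq\le d=mq\cdot\frac{m+1}{p}\le mq .$$
Hence $m=p-1$, there are no further roots, and all roots are simple. This is
carried out in Section 2. In Section 3 we deduce complete reducibility
(Theorem \ref{tE}) and rationality (Theorem \ref{tR}). The fusion rules and
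characters, which are also studied in [DLM], are not considered here.

Several of our tools come from earlier work. The two symmetries are those used
by Arakawa [Ar], following Duflo and Joseph, to pass from the integral
admissible modules, for which he quotes [MF], to all the others. We realize the
second one by Mathieu's twisted localization [M]. This is the Enright functor
in the form which Gorelik and Serganova [GS] apply to admissible modules, and it
is close in spirit to the complex powers of [MFF]. Bounding the degree of the
image of a singular vector in Zhu's algebra is also a known device ([RW], [W];
compare the treatment of $osp(1|2)$ in [GS]). Section 3 follows the extension
argument of [DLM]. Our contribution is the observation that the symmetries and
the Sugawara formula already force the equality above, and so can replace all
the structure theory of Verma modules.

\section{Highest weight modules for the vertex operator algebra $L(\ell,0)$}

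Let $\g=sl_2$, with its usual basis $e,f,h$ and the invariant form with
$\langle h,h\rangle=2$. The affine algebra $\tg$ is spanned by the $a(n)$
($a\in\g$, $n\in\Z$) and a central element $c$, which acts as $\ell$ on all our
modules. We identify $a$ with $a(0)$. Let $N_+$ be the subalgebra generated by
$e,f(1)$, and $N_-$ the subalgebra generated by $f,e(-1)$. A {\em highest weight
vector of weight $j$} is a vector $v\ne0$ with $N_+v=0$ and $hv=jv$. We denote
the Verma module by $M(\ell,j)$, and the generator of any highest weight module
by $v$.

We use the following standard facts ([FZ], [LL]). The quotient
$V=M(\ell,0)/U(\tg)fv=\bigoplus_{n\ge0}V_n$ is a vertex operator algebra, and
its weak modules are the same as the restricted $\tg$-modules of level $\ell$.
On such a module, for $a\in\g$ and $u\in V$,
\begin{gather}
[a(n),u_k]=\sum_{i\ge0}\binom ni(a(i)u)_{n+k-i},\label{comm}\\
tL(0)=C+\sum_{i\ge1}\Bigl(e(-i)f(i)+f(-i)e(i)+\tfrac12h(-i)h(i)\Bigr),\label{sug}
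\end{gather}
where $Y(u,x)=\sum u_kx^{-k-1}$ and $C=\frac12(ef+fe)+\frac14h^2$. In
particular $L(0)=j(j+2)/4t$ on a highest weight vector of weight $j$. Say that
$E\subset V$ {\em annihilates} a module if $Y(u,x)=0$ on it for all $u\in E$.
Let $J=\bigoplus_{n\ge1} J_n$ be the maximal proper submodule of $V$. Then
$L(\ell,0)=V/J$, and the weak $L(\ell,0)$-modules are the weak $V$-modules
annihilated by $J$. Set
$$Z=\{j\in\C\mid L(\ell,j)\mbox{ is a weak $L(\ell,0)$-module}\}.$$

Write $j\succeq j'$ if $L(\ell,j')$ is a subquotient of $M(\ell,j)$.
Equivalently, some highest weight module of weight $j$ contains a highest
weight vector $w$ of weight $j'$. Being an eigenvector of $h$ and $L(0)$, such
a $w$ is obtained from $v$ by a combination of monomials with fixed numbers
$n_0$ of factors $e(-1)$ and $n_1$ of factors $f$. With $k=n_0-n_1$, comparison
of eigenvalues gives
\begin{equation}\label{cas}
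j'=j+2k,\qquad tn_0=k(j+k+1),\qquad tn_1=k(j+k+1-t).
\end{equation}
Thus $j'=j$ forces $w\in\C v$. Since every nonzero submodule contains a highest
weight vector, a highest weight module is irreducible unless it contains
highest weight vectors of two different weights. By (\ref{cas}), $M(\ell,j)$ is
therefore irreducible for $j\notin\Q$.

Next we recall the map $\pi:V\to U(\g)$ of Frenkel and Zhu [FZ]. It is given by
\begin{equation}\label{pi}
\pi(\one)=1,\qquad \pi(a(-i)u)=(-1)^{i-1}\pi(u)a\quad(i\ge1).
\end{equation}
It is well defined because the operators $y\mapsto(-1)^{i-1}ya$ satisfy the
commutation relations of the $a(-i)$, and it is a $\g$-homomorphism for the
adjoint action on $U(\g)$. If $u\in V_n$ and a vector $w$ of a weak $V$-module
$M$ is killed by all $a(i)$ with $i>0$, then
\begin{equation}\label{top}
Y(u,x)w\in x^{-n}\bigl(\pi(u)w+xM[[x]]\bigr).
\end{equation}
This follows by induction on $n$: by normal ordering, $Y(a(-i)u,x)w$ is the sum
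of $(-1)^{i-1}x^{-i}Y(u,x)aw$ and an element of $x^{-n}M[[x]]$.

Let $P_u(h)$ be the first component of $\pi(u)$ in
$U(\g)=\C[h]\oplus(fU(\g)+U(\g)e)$. It depends only on the component of $u$ of
$h$-weight $0$, and $\deg P_u\le n$ for $u\in V_n$. If $hu=0$, then
$\pi(u)\in P_u(h)+U(\g)e$.

\begin{lem}\label{lcrit}
Let $E$ be a graded subspace of $V$ which is stable under all $a(i)$ with
$i\ge0$. Then $E$ annihilates $L(\ell,j)$ if and only if $P_u(j)=0$ for all
$u\in E$.
\end{lem}

\pf Write $L=L(\ell,j)=\C v\oplus N_-L$, and let $A\subset\End L$ be the span
of all $u_k$ with $u\in E$. For $u\in V_n$ the component of $u_kv$ in $\C v$ is
$\delta_{k,n-1}P_u(j)v$, by (\ref{top}) and the $L(0)$-grading. So the condition
on the $P_u$ says that $Av\subset N_-L$, which certainly holds if $A=0$.
Conversely, assume $Av\subset N_-L$. By (\ref{comm}) we have $[\tg,A]\subset A$.
Hence $AL=AU(N_-)v=U(N_-)Av$ is a submodule contained in $N_-L$, and it must be
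zero. \epf

The next two lemmas provide the symmetries.

\begin{lem}\label{ldiag}
(a) If $j\succeq j'$, then $\ell-j\succeq\ell-j'$.

(b) If $j\in Z$, then $\ell-j\in Z$.
\end{lem}

\pf The automorphism
$$\tau:\quad e(n)\mapsto f(n+1),\quad f(n)\mapsto e(n-1),\quad
h(n)\mapsto-h(n)+\delta_{n,0}c,\quad c\mapsto c$$
of $\tg$ interchanges $e$ and $f(1)$. Twisting a module by $\tau$ turns highest
weight vectors of weight $j$ into highest weight vectors of weight $\ell-j$.
This gives (a).

For (b) we must see that the twist preserves weak $L(\ell,0)$-modules. Since
$\frac12h(0)$ has integral eigenvalues on $L(\ell,0)$, Li's spectral flow [Li]
applies: if $(M,Y)$ is a weak $L(\ell,0)$-module, so is
$(M,Y(\Delta(x)\,\cdot\,,x))$, where
$$\Delta(x)=x^{h(0)/2}\exp\Bigl(-\sum_{i\ge1}\frac{h(i)}{2i}(-x)^{-i}\Bigr).$$
The operator $\Delta(x)$ sends the generators $e,f,h$ to
$xe,\ x^{-1}f,\ h+\ell x^{-1}\one$. Let $\theta$ be the automorphism of
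$L(\ell,0)$ with $e\leftrightarrow f$ and $h\mapsto-h$. Then the weak module
$(M,Y(\theta\Delta(x)\,\cdot\,,x))$ is the twist of $M$ by $\tau$. \epf

\begin{lem}\label{lrefl}
Let $j\notin\Z$.

(a) If $j\succeq j'$, then $-j-2\succeq-j'-2$.

(b) If $j\in Z$, then $-j-2\in Z$.
\end{lem}

\pf As $\ad f$ is locally nilpotent, the powers of $f$ form an Ore set in
$U(\tg)$. Let $U_f$ be the localization. Following [M], for $\alpha\in\C$ and
$y\in U_f$ put
$$\Theta_\alpha(y)=\sum_{i\ge0}\binom\alpha i f^{-i}(-\ad f)^i(y).$$
This is a polynomial in $\alpha$, equal to $f^{-\alpha}yf^{\alpha}$ for
$\alpha\in\Z$. A polynomial identity valid at all nonnegative integers is valid
everywhere. Therefore the $\Theta_\alpha$ are automorphisms of $U_f$ fixing $f$,
and $\Theta_\alpha\Theta_\beta=\Theta_{\alpha+\beta}$.

We shall use twice that a nonzero $h$-eigenvector killed by a power of $e$ and
by a power of $f$ has an integral eigenvalue. Let $M$ be a highest weight
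module of weight $j$. Its $h$-eigenvalues are not integers, so $f$ is injective
on $M$, and $M$ embeds in $M_f=U_f\otimes_{U(\tg)}M$. If $w\in M$ is a highest
weight vector of weight $j'$, then
\begin{equation}\label{tw}
\Theta_\alpha(f(1))w=0,\quad \Theta_\alpha(h)w=(j'-2\alpha)w,\quad
\Theta_\alpha(e)w=\alpha(j'+1-\alpha)f^{-1}w
\end{equation}
for all nonnegative integers $\alpha$, and so for all $\alpha\in\C$.

Let $\tilde M$ be the space $M_f$ with $y\in U_f$ acting as $\Theta_{j+1}(y)$.
Since $j'-j\in\Z$, we have $\Theta_{j+1}(y)f^{j'-j}=f^{j'-j}\Theta_{j'+1}(y)$.
Thus (\ref{tw}) with $\alpha=j'+1$ shows that $w'=f^{j'-j}w$ is a highest
weight vector of $\tilde M$ of weight $-j'-2$. In particular $v$ generates a
highest weight $\tg$-submodule $M'\subset\tilde M$ of weight $-j-2$. As $v$
generates $\tilde M$ over $U_f$, the element $f$ is locally nilpotent on
$\tilde M/M'$. The image of $w'$ in this quotient is killed by $e$ and has a
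nonintegral weight, so it is zero. Hence $w'\in M'$, which proves (a).

For (b) take $M=L(\ell,j)$ and $u\in J$. By (\ref{top}), $\pi(u)f^nv=0$ for all
$n\ge0$. Therefore $\Theta_\alpha(\pi(u))v=0$ for all $\alpha$. For
$\alpha=j+1$ this says that $\pi(u)$ kills the generator of $M'$, so
$P_u(-j-2)=0$. Now apply Lemma \ref{lcrit}. \epf

\begin{prop}\label{pshift}
Let $r,r',s$ be integers with $0\le s\le q-1$.

(a) We have $r\succeq r'$ if and only if $r-st\succeq r'-st$.

(b) If $r\in Z$, then $r-st\in Z$.
\end{prop}

\pf For $1\le s\le q-1$ the involutions of Lemmas \ref{ldiag} and \ref{lrefl}
give
$$r-(s-1)t\ \longleftrightarrow\ st-r-2\ \longleftrightarrow\ r-st,$$
and likewise for $r'$. Lemma \ref{lrefl} applies in both directions because
$st\notin\Z$. Use induction on $s$. \epf

\begin{coro}\label{clink}
(a) If $j$ and $j'$ are admissible and $j\succeq j'$, then $j=j'$.

(b) $J_{(p-1)q}\ne0$.
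\end{coro}

\pf We first show that for integers $r,r'$,
\begin{equation}\label{link}
r\succeq r'\ \mbox{ and }\ 0\le r+r'\le2p-4\quad\Longrightarrow\quad r=r'.
\end{equation}
Write $r'=r+2k$ and $b=r+k+1=\frac12(r+r')+1$, so that $0<b<p$. The inequality
$n_0\ge0$ in (\ref{cas}) gives $kb\ge0$. By Proposition \ref{pshift} we also
have $r-(q-1)t\succeq r'-(q-1)t$, and for this pair $n_1\ge0$ gives
$k(b-p)\ge0$. Hence $k=0$.

In (a) write $j=r-st$ and $j'=r'-s't$ as in (\ref{adm}). Since $j-j'\in\Z$, we
have $s=s'$. Then $r\succeq r'$, and $r=r'$ by (\ref{link}).

For (b), the vector $f^{p-1}v\in M(\ell,p-2)$ shows that $p-2\succeq-p$. Lemma
\ref{ldiag} turns this into $-(q-1)t\succeq2p-2-(q-1)t$, whence $0\succeq2p-2$.
On the other hand $-2\not\succeq2p-2$ by (\ref{link}). The kernel of
$M(\ell,0)\to V$ is a highest weight module of weight $-2$. So $L(\ell,2p-2)$ is
a subquotient of $V$, and therefore of $J$. On its highest weight vector $L(0)$
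acts as $(p-1)p/t=(p-1)q$. \epf

We can now count roots.

\begin{thm}\label{tZ}
(a) The module $L(\ell,j)$ is a weak $L(\ell,0)$-module if and only if $j$ is
admissible.

(b) For every weak $L(\ell,0)$-module $M$, the operator $h$ is diagonalizable
on $M^{N_+}=\{w\in M\mid N_+w=0\}$, and its eigenvalues there are admissible.
\end{thm}

\pf Let $d$ be minimal with $J_d\ne0$. By Corollary \ref{clink} we have
$1\le d\le(p-1)q$. The $a(i)$ with $i>0$ kill $J_d$, so $C=td$ on $J_d$ by
(\ref{sug}). As $J_d$ is a finite-dimensional $\g$-module with even weights,
there is an integer $m$ with
$$td=m(m+1),\qquad 1\le m\le p-1.$$

{\em Step 1: the integers $0,1,\dots,m-1$ belong to $Z$.} Let $0\le r<m$, let
$T$ be the irreducible $\g$-module of highest weight $r$, and let
$\pi_T:V\to\End T$ be the $\g$-homomorphism induced by $\pi$. We show that
$\pi_T(J_n)=0$ by induction on $n$, there being nothing to prove for $n<d$. Let
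$n\ge d$ and $u\in J_n$. By (\ref{sug}), $(tn-C)u$ is a sum of vectors $a(-i)u'$
with $i\ge1$ and $u'\in J_{n-i}$. By (\ref{pi}) and induction, $\pi_T$ kills
these vectors. Hence $(tn-C)\pi_T(u)=0$ in the $\g$-module
$\End T\cong T\otimes T$. The eigenvalues of $C$ on this module are the numbers
$i(i+1)$ with $0\le i\le r$, all smaller than $m(m+1)\le tn$. So $\pi_T(u)=0$.
It follows that $P_u(r)=0$ for all $u\in J$, and $r\in Z$ by Lemma \ref{lcrit}.

{\em Step 2: there is $u\in J_d$ with $hu=0$ and $P_u\ne0$.} Otherwise $P_u=0$
for all $u\in J_d$. By Lemma \ref{lcrit}, $J_d$ then annihilates
$L(\ell,j)=M(\ell,j)$ for every $j\notin\Q$. Let $u\in J_d$. When $M(\ell,j)$ is
identified with $U(N_-)$, the vector $u_{-1}v$ is a polynomial function of $j$,
so it vanishes for $j=0$ as well. Passing to the quotient $V$ of $M(\ell,0)$ we
get $u=u_{-1}\one=0$. This contradicts $J_d\ne0$.

{\em Step 3: the count.} By Step 1 and Proposition \ref{pshift}, $Z$ contains the
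$mq$ distinct numbers $r-st$ with $0\le r\le m-1$ and $0\le s\le q-1$. Take $u$
as in Step 2. Every element of $Z$ is a root of $P_u$, so
$$mq\le|Z|\le\deg P_u\le d=mq\cdot\frac{m+1}p\le mq .$$
Equality holds throughout. Thus $m=p-1$, the set $Z$ is exactly (\ref{adm}), and
$P_u(h)$ is a nonzero scalar multiple of $\prod_{j\in Z}(h-j)$. This proves (a).
If $w\in M^{N_+}$, then (\ref{top}) gives $P_u(h)w=\pi(u)w=u_{d-1}w=0$, and (b)
follows because the roots of $P_u$ are simple. \epf

\begin{coro}\label{cirr}
A highest weight vector in a weak $L(\ell,0)$-module generates a submodule
isomorphic to $L(\ell,j)$ for some admissible $j$.
\end{coro}

\pf All highest weight vectors in this submodule have admissible weights by
Theorem \ref{tZ}(b). By Corollary \ref{clink}(a) they all have the same weight,
so the submodule is irreducible. \epf

\section{Complete reducibility and the rationality of $(L(\ell,0),\omega_z)$}

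In this section we deduce the main theorem from Theorem \ref{tZ} and
Corollaries \ref{clink} and \ref{cirr}. As in [DLM], the first step is to split
extensions between two admissible modules.

\begin{prop}\label{pext}
If $j$ and $j'$ are admissible, every exact sequence
$0\to L(\ell,j')\to X\to L(\ell,j)\to0$ of weak $L(\ell,0)$-modules splits.
\end{prop}

\pf Grade $X$ by the generalized eigenspaces $X_\mu$ of $L(0)-\frac14h$. The
generators of $N_+$ lower the degree by $\frac12$, and those of $N_-$ raise it
by $\frac12$. So the $X_\mu$ are finite-dimensional, and the lowest degrees
$\nu,\nu'\in\Q$ of $L(\ell,j)$ and $L(\ell,j')$ occur only on their highest
weight lines.

Suppose $\nu\le\nu'$. Then $N_+X_\nu=0$, so $h$ is diagonalizable on $X_\nu$ by
Theorem \ref{tZ}(b). Hence the generator of $L(\ell,j)$ lifts to a highest
weight vector of $X$. By Corollary \ref{cirr} the lift generates a complement
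to $L(\ell,j')$.

Suppose $\nu>\nu'$, so that $j\ne j'$. Let $\tg$ act on
$X^\vee=\bigoplus X_\mu^*$ through the anti-involution
$e(n)\leftrightarrow f(-n)$, $h(n)\leftrightarrow h(-n)$. Irreducible highest
weight modules are self-dual, so we obtain an exact sequence of graded
$\tg$-modules
$$0\to L(\ell,j)\to X^\vee\to L(\ell,j')\to0 .$$
The lowest component of $X^\vee$ is spanned by a highest weight vector of weight
$j'$. It generates a graded submodule $W$ which maps onto $L(\ell,j')$. Since
$j'\not\succeq j$ by Corollary \ref{clink}(a), we have $W\cap L(\ell,j)=0$. Thus
$X^\vee=L(\ell,j)\oplus W$, and dualizing again splits $X$. \epf

\begin{thm}\label{tE}
Let $M$ be a weak $L(\ell,0)$-module in which each vector is killed by
$(N_+)^k$ for some $k$. Then $M$ is a direct sum of modules $L(\ell,j)$ with $j$
admissible.
\end{thm}

\pf Let $S$ be the submodule generated by all highest weight vectors of $M$. By
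Corollary \ref{cirr} it is a direct sum of the required form. Suppose $S\ne M$.
Then $(M/S)^{N_+}\ne0$ by the hypothesis. By Theorem \ref{tZ}(b), some $w\in M$
maps to a highest weight vector of $M/S$, say of weight $j$. The three vectors
$ew$, $f(1)w$ and $(h-j)w$ lie in a finite direct sum
$S'=S_1\oplus\dots\oplus S_n$ of irreducible submodules of $S$. Put
$X=S'+U(\tg)w$. Then $X/S'\cong L(\ell,j)$ by Corollary \ref{cirr}.

Proposition \ref{pext}, applied to $X/\bigoplus_{k\ne i}S_k$, extends the
projection $S'\to S_i$ to a homomorphism $X\to S_i$. The sum of these is a
retraction of $X$ onto $S'$. Therefore $X\cong S'\oplus L(\ell,j)$ is contained
in $S$, contrary to $w\notin S$. \epf

Now fix $z\in\Q$ with $0<z<1$. The modes of $\omega_z$ are
$L_z(n)=L(n)-\frac12(n+1)zh(n)$. They satisfy the Virasoro relations with
central charge $3\ell/t-6\ell z^2$. Since $L_z(-1)=L(-1)$, the weak modules for
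$\omega_z$ and for $\omega$ are the same. A weak module is {\em
$\Q_+$-graded} if $M=\bigoplus_{n\in\Q,\,n\ge0}M(n)$ and
$u_kM(n)\subset M(n+\lambda-k-1)$ whenever $L_z(0)u=\lambda u$. It is {\em
ordinary} if $L_z(0)$ is diagonalizable with finite-dimensional eigenspaces and
its eigenvalues in each coset of $\Z$ are bounded below. {\em Rationality}
means that every $\Q_+$-graded weak module is a direct sum of irreducible
$\Q_+$-graded weak modules.

\begin{thm}\label{tR}
The $\Q$-graded vertex operator algebra $(L(\ell,0),\omega_z)$ is rational. Its
irreducible $\Q_+$-graded weak modules, and also its irreducible ordinary
modules, are up to isomorphism the $(p-1)q$ modules $L(\ell,j)$ with $j$
admissible.
\end{thm}

\pf The operators $e(n),f(n),h(n)$ have degrees $-n-z$, $-n+z$ and $-n$. In
particular the generators $f$ and $e(-1)$ of $N_-$ have the positive degrees $z$
and $1-z$. So for admissible $j$ the weak module $L(\ell,j)$ of Theorem
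\ref{tZ}(a) is both $\Q_+$-graded and ordinary.

Each homogeneous element of $N_+$ lowers degrees by at least $\min(z,1-z)$.
Hence every $\Q_+$-graded weak module satisfies the hypothesis of Theorem
\ref{tE}. So does every ordinary module, because $\Z+\Z z$ is a finite union of
cosets of $\Z$. A module $M$ of either kind is therefore a direct sum of
admissible modules $L(\ell,j)$.

It remains to choose the summands graded. The space $M^{N_+}$ is graded and
generates $M$. Since $h$ preserves degrees, Theorem \ref{tZ}(b) shows that
$M^{N_+}$ is spanned by homogeneous highest weight vectors. By Corollary
\ref{cirr} each of them generates a graded irreducible submodule. Thus $M$ is a
sum, and hence a direct sum, of such submodules. \epf

\begin{rem}
The $C_2$-finiteness of $(L(\ell,0),\omega_z)$ in the sense of {\rm[DLM]} also
follows. The subspace $C_2$ defined there contains the images of $e(-i)$,
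$f(-i)$ and $h(-i-1)$ for all $i\ge1$. Order PBW monomials with the factors
$h(-1)$ on the right. Then all of them except the $h(-1)^n\one$ lie in $C_2$.
For $u'\in V_n$, the coefficient of $h(-1)^n\one$ in $u'$ is the coefficient of
$h^n$ in $P_{u'}$. Take $u$ as in Step 3 of Theorem \ref{tZ} and
$u'=h(-1)^ku\in J_{d+k}$. Then $P_{u'}=h^kP_u$ has degree exactly $d+k$, so
$h(-1)^{d+k}\one\in C_2$ for all $k\ge0$. Hence $C_2$ has codimension at most
$d=(p-1)q$.
\end{rem}

\begin{thebibliography}{MFF}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated
to modular invariant representations for $A_1^{(1)}$, {\em Math. Res. Lett.}
{\bf 2} (1995), 563--575.

\bibitem[Ar]{Ar} T. Arakawa, Rationality of admissible affine vertex algebras in
the category $\mathcal O$, {\em Duke Math. J.} {\bf 165} (2016), 67--93.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex operator algebras
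associated to admissible representations of $\widehat{sl}_2$, {\em Comm. Math.
Phys.} {\bf 184} (1997), 65--93; arXiv:q-alg/9509026.

\bibitem[FM]{FM} B. Feigin and F. Malikov, Modular functor and representation
theory of $\widehat{sl}_2$ at a rational level, {\em Contemp. Math.} {\bf 202}
(1997), 357--405.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, {\em Duke Math. J.} {\bf 66}
(1992), 123--168.

\bibitem[F]{F} D. Fuchs, Two projections of singular vectors of Verma modules
over the affine Lie algebra $A_1^1$, {\em Funct. Anal. Appl.} {\bf 23} (1989),
154--156.

\bibitem[GS]{GS} M. Gorelik and V. Serganova, Snowflake modules and Enright
functor for Kac--Moody superalgebras, {\em Algebra Number Theory} {\bf 16}
(2022), 839--879.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, Structure of representations with
highest weight of infinite-dimensional Lie algebras, {\em Adv. Math.} {\bf 34}
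(1979), 97--108.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras, {\em Proc. Natl. Acad.
Sci. USA} {\bf 85} (1988), 4956--4960.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator
Algebras and Their Representations}, Progress in Math. 227, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li, The physics superselection principle in vertex operator
algebra theory, {\em J. Algebra} {\bf 196} (1997), 436--457.

\bibitem[MFF]{MFF} F. Malikov, B. Feigin and D. Fuchs, Singular vectors in Verma
modules over Kac--Moody algebras, {\em Funct. Anal. Appl.} {\bf 20} (1986),
103--113.

\bibitem[MF]{MF} F. Malikov and I. Frenkel, Annihilating ideals and tilting
functors, {\em Funct. Anal. Appl.} {\bf 33} (1999), 106--115.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, {\em
Ann. Inst. Fourier} {\bf 50} (2000), 537--592.

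\bibitem[RW]{RW} D. Ridout and S. Wood, Relaxed singular vectors, Jack symmetric
functions and fractional level $\widehat{sl}(2)$ models, {\em Nuclear Phys. B}
{\bf 894} (2015), 621--664.

\bibitem[W]{W} S. Wood, Admissible level $osp(1|2)$ minimal models and their
relaxed highest weight modules, {\em Transform. Groups} {\bf 25} (2020),
887--943.

\end{thebibliography}

\end{document}
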